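# Semmes pencils and BV functions without completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand-Cartagena, Eriksson-Bique, Korte and Shanmugalingam proved that in a complete doubling space the 1-Poincaré inequality, the existence of Semmes pencils and the AM-Poincaré inequality are equivalent, and that they imply $BV=BV_{AM}$ and $N^{1,1}=N^{1,1}_{AM}$. We prove this for every separable metric space that is a Borel subset of its completion. The function-space identities hold isometrically, without doubling or a Poincaré inequality. They were previously known only under completeness or local completeness. The main tool is a max-flow min-cut theorem for Borel sets, proved by Borel determinacy. Examples show that the Borel hypothesis cannot be dropped.

## 1. Introduction

### Definitions

Throughout, $(X,d)$ is a separable metric space with at least two points, and $\mu$ is a locally finite Borel measure. We call $X$ *Borel* if it is a Borel subset of its completion. Locally complete, completely metrizable and $\sigma$-compact spaces are Borel, as are all their Borel subsets.

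Curves are rectifiable, with endpoints $\gamma_0,\gamma_1$, and $\Delta u(\gamma)=u(\gamma_1)-u(\gamma_0)$. For locally Lipschitz $f$, the function $\operatorname{lip}f(z)=\lim_{r\to0}\operatorname{Lip}(f|_{B(z,r)})$ is an upper gradient of $f$.

A *plan in* a set $A$ is a finite Borel measure $\pi$ on $C([0,1];K)$, for some compact $K\subset A$, concentrated on Lipschitz curves. Its mass is $|\pi|$, its marginal at time $t$ is $\pi_t$, and
$$\bar\pi(E)=\iint_\gamma\chi_E\,ds\,d\pi(\gamma).$$

For a family $\Gamma$ of nonconstant curves, Martio's modulus $AM(\Gamma)$ [Mar] is the infimum of $\liminf_i\int\rho_i\,d\mu$ over sequences of Borel functions $\rho_i\ge0$ with $\liminf_i\int_\gamma\rho_i\ge1$ for all $\gamma\in\Gamma$. We use the following notions, for Borel functions $g,g_i\ge0$.

* $g$ is a *weak AM-upper gradient* of $u$ if $|\Delta u(\gamma)|\le\int_\gamma g$ for AM-a.e. curve.
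* $(g_i)$ is an *upper bound* of $u$ if $|\Delta u(\gamma)|\le\liminf_i\int_\gamma g_i$ for AM-a.e. curve whose endpoints lie outside a fixed $\mu$-null set.
* $(g_i)$ is an *essential upper bound* of $u$ if, for AM-a.e. curve parametrized by arc length, this inequality holds on $\gamma|_{[s,t]}$ for a.e. $s<t$.

The last notion is that of [DEKS], read with arc-length parametrization. Every upper bound is an essential one. The converse fails in general: for $\mu=\mathcal L^1+\delta_0$ on $\mathbb R$, the function $\chi_{\{0\}}$ has essential upper bound $0$. Both notions are unaffected by changing $u$ on a null set.

A function $u\in L^1(X)$ has three variations.

* $\|Du\|$ is the infimum of $\liminf_k\int g_k\,d\mu$, where $g_k$ is an upper gradient of a locally Lipschitz $f_k$ and $f_k\to u$ in $L^1_{loc}$ [Mi].
* $\|D_{AM}u\|$ is the infimum of $\liminf_i\int g_i\,d\mu$ over upper bounds of $u$.
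* $\|D_{tp}u\|$ is the least $V$ such that $|\int\Delta u\,d\pi|\le VML$ for every plan on $L$-Lipschitz curves with $\pi_t\le M\mu$ for all $t$. This is the test-plan variation, compare [AD].

When discussing Poincaré inequalities we assume that balls have positive finite measure and that $u$ is integrable on balls. Consider, with $\tau\ge1$ and for all balls $B$,
$$\frac1{\mu(B)}\int_B|u-u_B|\,d\mu\le C\operatorname{rad}(B)\liminf_i\frac1{\mu(\tau B)}\int_{\tau B}g_i\,d\mu. \tag{P}$$
The *1-Poincaré inequality* is (P) with $g_i=g$ an upper gradient of $u$. The *AM-Poincaré inequality* is (P) for upper bounds.

Put $R_x(z)=d(x,z)/\mu(B(x,d(x,z)))$ and $R_x(x)=0$. The space has *Semmes pencils* if there is $C$ such that, for all $x\ne y$, some probability measure $\sigma$ on curves in $X$ from $x$ to $y$ of length at most $Cd(x,y)$ satisfies $\bar\sigma\le C(R_x+R_y)\mu$.

### Previous results

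The theorem quoted in the abstract is [DEKS, Theorem 3.10]. Fässler and Orponen [FO] independently constructed pencils in complete spaces, and Caputo and Cavallucci [CC] gave an analogue for exponents $p>1$.

In arbitrary complete spaces, Ambrosio and Di Marino [AD] identified $BV$ with its test-plan version. Ambrosio, Ikonen, Lučić and Pasqualetto [AILP] did the same for $N^{1,1}$, which gives part (b) below for complete spaces.

The strongest result on $BV$ that I know is due to Ambrosio, Pasqualetto and Shanmugalingam [APS]: the relaxation, AM and test-plan definitions agree isometrically in *locally complete* spaces. Their Question 2 asks whether the relaxation and test-plan classes can differ in other spaces. Local completeness is also the hypothesis in the approximation results of [EP], and in the theorem that doubling and a Poincaré inequality imply quasiconvexity [DJS].

### New results

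**Theorem 1.** *Let $X$ be Borel.*

**(a)** *For every $u\in L^1(X)$, $\ \|Du\|=\|D_{AM}u\|=\|D_{tp}u\|$.*

**(b)** *If a Borel function $u\in L^1(X)$ has a weak AM-upper gradient $g\in L^1(X)$, then $g$ is a 1-weak upper gradient of some $\tilde u=u$ a.e. Thus $N^{1,1}_{AM}(X)=N^{1,1}(X)$ isometrically, as spaces of a.e. classes.*

**(c)** *The 1-Poincaré and AM-Poincaré inequalities are equivalent, with the same $C$ and $\tau$.*

**(d)** *If $\mu$ is doubling, these inequalities are also equivalent to the existence of Semmes pencils, and to (P) for essential upper bounds. When these conditions hold, $X$ is quasiconvex, (a) also holds with essential upper bounds, and one may take $\tilde u=u$ in (b).*

Open subsets of Borel spaces are Borel, so (a) holds on every open subset as well.

Theorem 1 follows from a duality theorem. Let $\alpha,\beta,\nu$ be finite Borel measures on $X$ with $\alpha\perp\beta$. Define
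$$\operatorname{flow}(A)=\sup\{|\pi|:\ \pi\text{ a plan in }A,\ \pi_0\le\alpha,\ \pi_1\le\beta,\ \bar\pi\le\nu\},$$
$$m_f=f\alpha+(1-f)\beta+(\operatorname{lip}f)\nu,\qquad \operatorname{cut}(X)=\inf_f m_f(X),$$
where $f:X\to[0,1]$ ranges over locally Lipschitz functions.

**Theorem 2.** *If $X$ is Borel, then $\operatorname{flow}(X)=\operatorname{cut}(X)$.*

**Theorem 3.** *There is a set $X\subset\mathbb R^3$ with an Ahlfors 3-regular Borel measure that supports a 1-Poincaré inequality, but has no Semmes pencils and supports no AM-Poincaré inequality. Parts (a) and (b) fail on a ball of $X$.*

Section 6 also gives a space with a Radon measure in which the relaxation and test-plan classes differ. Together with (a), this answers Question 2 of [APS]: examples exist, but no separable Borel space is one.

The difficulty in Theorem 2 is that limits of curves in $X$ may leave $X$, so compactness only produces curves in the completion. We overcome this with a game whose outcome is a single point.

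## 2. Compact sets and open sets

Embed the completion of $X$ isometrically in a separable Banach space $Y$. Regard $\alpha,\beta,\nu$ as measures on $Y$, and put $\lambda=\alpha+\beta+\nu$.

Integrating $1\le f(\gamma_0)+1-f(\gamma_1)+\int_\gamma\operatorname{lip}f$ shows that $\operatorname{flow}(X)\le\operatorname{cut}(X)$. We must prove the converse. The three lemmas of this section use known techniques: the minimax argument of [DEKS], Meyers–Serrin gluing, and Ulam's tightness argument.

We use the minimax theorem [Fan] in the following form. Suppose a real function $F(\pi,w)$ is convex and lower semicontinuous in $\pi$ on a compact convex set, and concave in $w$ on a convex set. Then $\min_\pi\sup_wF=\sup_w\min_\pi F$.

**Lemma 4.** *Let $K\subset Y$ be compact and $c>0$. If $m_f(K)\ge c$ for every Lipschitz $f:Y\to[0,1]$, then $\operatorname{flow}(K)\ge c$.*

*Proof.* Fix $0<c'<c$, and $L>0$ with $\nu(K)/L\le c-c'$. Let $\Gamma_L$ be the compact set of $L$-Lipschitz curves $[0,1]\to K$, including constant ones. For nonnegative $p,q,g\in C(K)$, the function
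$$\Phi(\gamma)=p(\gamma_0)+q(\gamma_1)+\int_\gamma g$$
is lower semicontinuous on $\Gamma_L$. We claim that
$$c'\min_{\Gamma_L}\Phi\le\int_Kp\,d\alpha+\int_Kq\,d\beta+\int_Kg\,d\nu. \tag{1}$$

By homogeneity we may assume that $\min\Phi=1$. Extend $g+1/L$ to a bounded continuous function $G\ge1/L$ on $Y$. Then $p(\gamma_0)+q(\gamma_1)+\int_\gamma G\ge1$ for curves in $K$ of any length. Put $G_n=G+n\min\{1,\operatorname{dist}(\cdot,K)\}$ and
$$f_n(z)=\min\Big\{1,\ \inf\Big\{p(\gamma_0)+\int_\gamma G_n:\ \gamma\text{ joins }K\text{ to }z\text{ in }Y\Big\}\Big\}.$$
Using line segments we see that $f_n$ is Lipschitz and $\operatorname{lip}f_n\le G_n$. The sequence $f_n$ increases, and $f_n\le p$ on $K$.

Moreover $\lim_nf_n\ge1-q$ on $K$. Otherwise there are $z\in K$, a number $\theta<1-q(z)$, and curves $\gamma^n$ from $K$ to $z$ with $p(\gamma^n_0)+\int_{\gamma^n}G_n\le\theta$. These curves have length at most $L$. If $\gamma^n$ reaches distance $\delta\le1$ from $K$, then $\int_{\gamma^n}G_n\ge n\delta^2/4$, so the curves approach $K$ uniformly. By Arzelà–Ascoli, a subsequence parametrized with constant speed converges to a curve $\gamma$ in $K$ ending at $z$. It satisfies $p(\gamma_0)+\int_\gamma G\le\theta$, a contradiction.

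Therefore $c\le\limsup_nm_{f_n}(K)$ is at most the right side of (1) plus $\nu(K)/L$. This proves (1).

By the minimax theorem there is one probability measure $\pi$ on $\Gamma_L$ such that $c'\int\Phi\,d\pi$ is at most the right side of (1) for all $p,q,g$. Thus $c'\pi$ is admissible for $\operatorname{flow}(K)$. Let $c'\uparrow c$. ∎

**Lemma 5.** *Let a metric space $U$ be an increasing union of open sets $V_n$. Let $\nu\le\lambda$ be any Borel measures on $U$, and let $u$ and $g\ge0$ be real Borel functions. Suppose $f_n$ is locally Lipschitz on $V_n$, and*
$$\|f_n-u\|_{L^1(V_n,\lambda)}\to0,\qquad\int_{V_n}(\operatorname{lip}f_n-g)_+\,d\nu\to e<\infty.$$
*For every $\varepsilon>0$ there is a locally Lipschitz $f$ on $U$, pointwise a convex combination of the $f_n$, such that*
$$\|f-u\|_{L^1(\lambda)}\le\varepsilon,\qquad\int_U(\operatorname{lip}f-g)_+\,d\nu\le e+\varepsilon.$$

*Proof.* Put $\zeta_0=0$ and $\zeta_k=\min\{1,(k\operatorname{dist}(\cdot,U\setminus V_k)-1)_+\}$. The functions $\varphi_k=\zeta_k-\zeta_{k-1}$ form a locally finite Lipschitz partition of unity, with $\operatorname{supp}\varphi_k\subset V_k$.

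Along a subsequence of $n$, all the limits $e_k=\lim_n\int\varphi_k(\operatorname{lip}f_n-g)_+\,d\nu$ exist, and $\sum e_k\le e$. Choose $n_k\ge k$ with
$$\int\varphi_k(\operatorname{lip}f_{n_k}-g)_+\,d\nu\le e_k+\varepsilon2^{-k-1},\qquad(1+\operatorname{Lip}\varphi_k)\|f_{n_k}-u\|_{L^1(V_k,\lambda)}\le\varepsilon2^{-k-1}.$$
Set $f=\sum\varphi_kf_{n_k}$. At a point $z$, apply the Leibniz rule to $f-t=\sum\varphi_k(f_{n_k}-t)$ with the constant $t=u(z)$. This gives
$$\operatorname{lip}f\le\sum_k\varphi_k\operatorname{lip}f_{n_k}+\sum_k\chi_{V_k}\operatorname{Lip}(\varphi_k)\,|f_{n_k}-u|,$$
and both estimates follow. ∎

**Lemma 6.** *If $U\supset X$ is open in $Y$, then $\operatorname{flow}(U)\ge\operatorname{cut}(X)$.*

*Proof.* For Borel $A\subset U$, let $\mathcal C(A)$ be the infimum of $m_f(A)$ over locally Lipschitz $f:U\to[0,1]$. Restricting $f$ to $X$ gives $\mathcal C(U)\ge\operatorname{cut}(X)$. We first show that
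$$\mathcal C(A)=\lim_n\mathcal C(A\cap V_n)\quad\text{whenever open sets }V_n\text{ increase to }U. \tag{2}$$

Call the limit $c$. Clearly $c\le\mathcal C(A)$. Choose $f_n$ with $m_{f_n}(A\cap V_n)\le c+1/n$. This bound persists when $f_n$ is replaced by a convex combination of the $f_j$ with $j\ge n$. By weak compactness in $L^2(\lambda)$ and Mazur's lemma, we may therefore assume that $f_n\to u$ in $L^1(\lambda)$. Along a subsequence, $\int_{A\cap V_n}\operatorname{lip}f_n\,d\nu\to e$, where
$$\int_Au\,d\alpha+\int_A(1-u)\,d\beta+e\le c.$$
Lemma 5, with $g=0$ and the measures restricted to $A$, gives $\mathcal C(A)\le c+2\varepsilon$. This proves (2).

Now let $0<c<\operatorname{cut}(X)$. For each $j$, the set $U$ is a countable union of open balls of radius at most $1/j$ whose closures lie in $U$. Put $A_0=U$. By (2), we can inductively intersect $A_{j-1}$ with a finite union of these closures to obtain $A_j$ with $\mathcal C(A_j)>c$.

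The set $K=\bigcap A_j\subset U$ is closed and totally bounded, hence compact. Every Lipschitz $f:Y\to[0,1]$ satisfies $m_f(K)=\lim m_f(A_j)\ge c$. Apply Lemma 4. ∎

## 3. Proof of Theorem 2

Fix $0<c<\operatorname{cut}(X)$. We show that $\operatorname{flow}(X)\ge c$.

### Coding points

Enumerate as $B(q_n,r_n)$, $n\ge1$, the balls of $Y$ with rational radii and centres in a countable dense set. Choose Lipschitz functions $\psi_n^1:Y\to[0,1]$ equal to $1$ on $B(q_n,r_n)$ and to $0$ outside $B(q_n,2r_n)$. Put
$$\psi_n^0=1-\psi_n^1,\qquad Z_n^1=\bar B(q_n,2r_n),\qquad Z_n^0=Y\setminus B(q_n,r_n).$$
For a finite binary word $s$, let $\varphi_s=\prod_j\psi_j^{s_j}$ and $Z_s=\bigcap_jZ_j^{s_j}$, with $\varphi_\emptyset=1$ and $Z_\emptyset=Y$. Then $\varphi_s=\varphi_{s0}+\varphi_{s1}$, and $\varphi_s$ vanishes outside the closed set $Z_s$.

For $\omega\in\{0,1\}^{\mathbb N}$, put $Z_\omega=\bigcap_nZ_{\omega|n}$. If $z\in Z_\omega$, then $\omega_n=1$ whenever $z\in B(q_n,r_n)$, so $\operatorname{diam}Z_{\omega|n}\to0$. Since $Y$ is complete, $Z_\omega\neq\emptyset$ exactly when all $Z_{\omega|n}$ are nonempty and their diameters tend to zero.

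This condition defines a $G_\delta$ set of sequences. On it, $Z_\omega$ is a single point $z(\omega)$, which depends continuously on $\omega$. Hence
$$\{\omega:Z_\omega\cap X\ne\emptyset\}\ \text{ is Borel.} \tag{3}$$

### The game

Let $S_s$ be the set of $a\in L^2(\lambda)$ such that $|a|\le(1+\operatorname{Lip}\varphi_s)\chi_{Z_s}$ and
$$\int fa\,d\lambda\le\int\varphi_s\operatorname{lip}f\,d\nu\quad\text{for all bounded Lipschitz }f\text{ on }Y.$$
One may think of $a$ as the boundary of a flow with capacity $\varphi_s\nu$. Choose a Borel set $P$ with $\alpha(P)=0=\beta(Y\setminus P)$, and put
$$S_*=\Big\{a\in S_\emptyset:\ -\alpha\le a\lambda\le\beta,\ \int_Pa\,d\lambda\ge c\Big\}.$$
All these sets are bounded, closed and convex in $L^2(\lambda)$, hence weakly compact.

There are two players, Flow and Cut. Flow opens by choosing $a\in S_*$, which gives the position $(\emptyset,a)$. From a position $(s,a)$, a round proceeds as follows.

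1. Cut chooses a weakly closed set $W\subset L^2(\lambda)$ that is a weak neighbourhood of $a$ and does not contain $0$.
2. Flow chooses $(a^0,a^1)\in S_{s0}\times S_{s1}$ with $a^0+a^1\in W$.
3. Cut chooses $i\in\{0,1\}$. The new position is $(si,a^i)$.

A player who cannot move loses. Step 1 is possible exactly when $a\ne0$, and then the permitted sets form a neighbourhood base at $a$. An infinite play produces a binary sequence $\omega$, and Flow wins it if $Z_\omega\cap X\neq\emptyset$.

Martin's theorem [Ma], in the form [Ke, Theorem 20.5], states that in a game on any tree, over an arbitrary discrete set of moves, with Borel payoff, one player has a winning strategy. Extend finished plays by dummy moves. By (3), the theorem applies to our game.

### Cut has no winning strategy

Suppose Cut has one. We build a finitely branching forest of partial plays that follow this strategy and end with a move in step 1. Label each by its current word and its last move, $(s,W)$. We arrange that:

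* **(i)** there are finitely many roots, and their sets $W$ cover $S_*$;
* **(ii)** if $(s,W)$ is a node and $(a^0,a^1)\in S_{s0}\times S_{s1}$ satisfies $a^0+a^1\in W$, then some child $(si,W')$ has $a^i\in W'$.

For (i), the strategy answers each $a\in S_*$ with a weak neighbourhood of $a$, and we take a finite subcover. For (ii), the pairs in question form a weakly compact set. The strategy answers each pair with an index $i$, followed by a neighbourhood $W'$ of $a^i$. The set $\{(b^0,b^1):b^i\in W'\}$ is a neighbourhood of that pair, so again finitely many answers suffice.

Define the closed set
$$F=\bigcap_n\ \bigcup_{(s,W)\text{ at level }n}Z_s.$$
By König's lemma, each point of $F$ lies in $Z_\omega$ for some infinite play that follows Cut's strategy. Hence $F\cap X=\emptyset$. Lemma 6, applied to $Y\setminus F$, gives an admissible plan $\pi$ with $|\pi|\ge c$ in a compact set $K$ disjoint from $F$.

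We now multiply this flow by $\varphi_s$, as one does for metric currents [AK]. Define a signed measure $\theta_s$ by
$$\int h\,d\theta_s=\int h\varphi_s\,d(\pi_1-\pi_0)-\iint_0^1h(\gamma_t)\,(\varphi_s\circ\gamma)'(t)\,dt\,d\pi(\gamma).$$
Then $|\theta_s|\le(1+\operatorname{Lip}\varphi_s)\chi_{Z_s\cap K}\,\lambda$. For bounded Lipschitz $f$, integration by parts gives
$$\int f\,d\theta_s=\iint_0^1\varphi_s(\gamma_t)\,(f\circ\gamma)'(t)\,dt\,d\pi\le\int\varphi_s\operatorname{lip}f\,d\nu.$$
So $a_s=d\theta_s/d\lambda$ belongs to $S_s$. By linearity, $a_s=a_{s0}+a_{s1}$. Since $\theta_\emptyset=\pi_1-\pi_0$, we also have $a_\emptyset\in S_*$.

By (i) and (ii) there is an infinite branch $(s_n,W_n)$ with $a_{s_n}\in W_n$ for every $n$. As $0\notin W_n$, we have $a_{s_n}\ne0$, so $Z_{s_n}\cap K\neq\emptyset$. These nested compact sets have a common point, which lies in $F\cap K$. This is a contradiction.

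### A winning strategy for Flow gives a plan in $X$

By determinacy, Flow has a winning strategy. Let $a_*\in S_*$ be its opening move. It is nonzero because $c>0$. Fix $0<\varepsilon<c$.

We build a finitely branching tree of partial plays that follow this strategy. Each node $t$ ends in a position $(s_t,a_t)$ with $a_t\ne0$ and carries a weight $w_t>0$. The root is $(\emptyset,a_*)$, with weight $1$.

Let $t$ be a node at level $n$. The strategy answers each permitted $W$ with a pair whose sum lies in $W$. So $a_t$ is in the weak closure of these sums. By Mazur's theorem there are finitely many moves $W_j$, with answers $(a_j^0,a_j^1)$, and numbers $p_j>0$ with $\sum p_j=1$, such that
$$\Big\|a_t-\sum_jp_j(a_j^0+a_j^1)\Big\|_{L^1(\lambda)}\le\tfrac12\varepsilon4^{-n}.$$
The children of $t$ are the resulting positions $(s_ti,a_j^i)$ with $a_j^i\ne0$. Such a child gets weight $w_tp_j$. The weights at level $n$ sum to at most $2^n$.

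With $t$ ranging over level $n$, put
$$A_n=\sum_tw_ta_t,\qquad b_n=\sum_tw_t\varphi_{s_t},\qquad K_n=\bigcup_tZ_{s_t}.$$
The closed sets $K_n$ decrease, and $A_n$ and $b_n$ vanish outside $K_n$. Also $b_{n+1}\le b_n\le1$, and $\|A_{n+1}-A_n\|_{L^1(\lambda)}\le\varepsilon2^{-n-1}$. The definition of $S_s$ gives $\int fA_n\,d\lambda\le\int_{K_n}\operatorname{lip}f\,d\nu$.

Thus $A_n$ converges in $L^1(\lambda)$ to a function $A$ that vanishes outside $K=\bigcap K_n$, and
$$\|A-a_*\|_{L^1(\lambda)}\le\varepsilon,\qquad\int fA\,d\lambda\le\int_K\operatorname{lip}f\,d\nu$$
for all bounded Lipschitz $f$.

The infinite branches of the tree form a compact set, and Flow wins each of them. By König's lemma, $K$ is the image of this set under the continuous map sending a branch to its point $z(\omega)\in X$. So **$K$ is a compact subset of $X$**.

Finally, $a_*^-\lambda\le\alpha$ and $a_*^+\lambda\le\beta$. For Lipschitz $f:Y\to[0,1]$ it follows that
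$$\begin{aligned}m_f(K)&\ge\int_K\big(fa_*^-+(1-f)a_*^++fA\big)\,d\lambda=\int_K\big(a_*^++f(A-a_*)\big)\,d\lambda\\&\ge\int_Ya_*^+\,d\lambda-\|A-a_*\|_{L^1(\lambda)}\ge c-\varepsilon.\end{aligned}$$
Lemma 4 gives $\operatorname{flow}(X)\ge\operatorname{flow}(K)\ge c-\varepsilon$. This proves Theorem 2. ∎

## 4. Proof of Theorem 1(a)–(c)

Call a plan *bounded* if $\pi_0,\pi_1,\bar\pi\le M\mu$ for some $M$. Write $\|\bar\pi\|_\infty$ for the $L^\infty$ norm of $d\bar\pi/d\mu$. The next step uses convex duality, in the spirit of [LP] for complete spaces.

**Proposition 7.** *Let $X$ be Borel, let $u,g\in L^1(X)$ with $g\ge0$, and let $0\le V<\infty$. Suppose that every bounded plan satisfies*
$$\int\Delta u\,d\pi\le\int g\,d\bar\pi+V\|\bar\pi\|_\infty.$$
*Then there are locally Lipschitz $f_k\to u$ in $L^1(X)$ with $\limsup_k\int(\operatorname{lip}f_k-g)_+\,d\mu\le V$.*

*Proof.* The space $X$ is an increasing union of open sets of finite measure. By Lemma 5 we may assume that $\mu(X)<\infty$.

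Let $\mathcal D\subset L^1\times L^1$ be the convex cone of pairs $(f,h)$ with $f$ bounded and locally Lipschitz and $h\ge\operatorname{lip}f$ a.e. It suffices to show that $(u,g)$ lies in the closure of $\mathcal D+\{(0,h):\|h\|_1\le V\}$.

If it does not, the Hahn–Banach theorem gives $a,b\in L^\infty(\mu)$ with
$$\int af\,d\mu\le\int bh\,d\mu\ \text{ on }\mathcal D,\qquad\int au\,d\mu>\int bg\,d\mu+V\|b\|_\infty.$$
The first inequality implies $b\ge0$ and $\int a\,d\mu=0$.

Take $\alpha=a^-\mu$, $\beta=a^+\mu$ and $\nu=(b+\delta)\mu$, where $\delta>0$. If $m_f(X)<\infty$, then $(f,\operatorname{lip}f)\in\mathcal D$, so
$$m_f(X)=\beta(X)-\int af\,d\mu+\int\operatorname{lip}f\,d\nu\ge\beta(X).$$
Theorem 2 gives admissible plans $\pi^k$ with $|\pi^k|\to\beta(X)=\alpha(X)$. These plans are bounded. Their endpoint densities are uniformly bounded and converge in $L^1$ to $a^-$ and $a^+$. Hence
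$$\int au\,d\mu=\lim_k\int\Delta u\,d\pi^k\le\int(b+\delta)g\,d\mu+V(\|b\|_\infty+\delta).$$
Letting $\delta\to0$ gives a contradiction. ∎

By Fatou's lemma, a plan with $\bar\pi\le M\mu$ gives outer measure zero to every AM-null family. If $(g_i)$ is an upper bound of $u$ and $\pi$ is a bounded plan in an open set $\Omega$, a second use of Fatou's lemma gives
$$\int|\Delta u|\,d\pi\le\|\bar\pi\|_\infty\liminf_i\int_\Omega g_i\,d\mu. \tag{4}$$

**Part (a).** Passing to an a.e. convergent subsequence in the definition of $\|Du\|$ shows that $\|D_{AM}u\|\le\|Du\|$. The plans defining $\|D_{tp}u\|$ satisfy $\bar\pi\le ML\mu$, so (4) gives $\|D_{tp}u\|\le\|D_{AM}u\|$.

Now suppose that $V=\|D_{tp}u\|<\infty$, and let $\pi$ be a bounded plan with constant $M$. Parametrize each curve by arc length as $\hat\gamma:[0,\ell(\gamma)]\to X$, and extend $\hat\gamma$ by constants to $\mathbb R$. For $h>0$, let $\pi^h$ be the image of $d\pi(\gamma)\,ds$ on $\{-h\le s\le\ell(\gamma)\}$ under the map
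$$(\gamma,s)\mapsto\big(t\mapsto\hat\gamma(s+th)\big).$$
This plan is concentrated on $h$-Lipschitz curves, and
$$\pi^h_t=\bar\pi+(1-t)h\,\pi_0+th\,\pi_1.$$
Consequently $h\int\Delta u\,d\pi=\int\Delta u\,d\pi^h\le V(\|\bar\pi\|_\infty+Mh)h$. Divide by $h$ and let $h\to0$. Proposition 7 with $g=0$ then gives $\|Du\|\le V$.

**Part (b).** Proposition 7 applies with $V=0$. The upper gradients $\max\{\operatorname{lip}f_k,g\}$ of $f_k$ converge to $g$ in $L^1$. By the standard consequence of Fuglede's lemma [BB, Proposition 2.3], a subsequence of $(f_k)$ converges quasi-everywhere to a function $\tilde u=u$ a.e. that has $g$ as a 1-weak upper gradient. We may take $\tilde u$ Borel. Conversely, 1-weak upper gradients are weak AM-upper gradients, since $AM\le\operatorname{Mod}_1$.

**Part (c).** The AM-Poincaré inequality clearly implies the 1-Poincaré inequality. Conversely, assume the latter and let $(g_i)$ be an upper bound of $u$. By truncation we may assume that $u$ is bounded. We may also assume that the right side of (P) is finite.

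Apply (4) and Proposition 7 in $\Omega=\tau B$. We obtain locally Lipschitz $f_k\to u$ in $L^1(\Omega)$ with
$$\limsup_k\int_\Omega\operatorname{lip}f_k\,d\mu\le\liminf_i\int_\Omega g_i\,d\mu.$$
Let $B'$ be a ball concentric with $B$ of smaller radius. A cutoff extends $f_k|_{\tau B'}$ to an integrable locally Lipschitz function on $X$. Apply the 1-Poincaré inequality on $B'$, let $k\to\infty$, and then let $B'\uparrow B$. This gives (P) with the same constants. ∎

## 5. Proof of Theorem 1(d)

Let $\mu$ be doubling. Summing over dyadic annuli gives
$$\int_{\bar B(x,r)}R_x(z)\,d\mu(z)\le Cr,\qquad\int_{\bar B(z,r)}R_x(z)\,d\mu(x)\le Cr. \tag{5}$$

Pencils imply the 1-Poincaré inequality by Semmes's usual argument: integrate the upper gradient inequality over the pencil, average over $x,y\in B$, and use (5). Also, (P) for essential upper bounds implies the 1-Poincaré inequality directly.

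From now on assume the 1-Poincaré inequality. The completion $\hat X$, with $\mu$ extended by zero, is doubling. It supports a 1-Poincaré inequality because upper gradients restrict to $X$. So it is proper and $L$-quasiconvex for some $L\ge1$ [HKST, Theorem 8.3.2].

### Existence of pencils

Fix distinct $x,y\in X$. Put $\delta(z)=\operatorname{dist}(z,\{x,y\})$ and $\varrho(z)=\delta(z)/\mu(B(z,\delta(z)))$, with $\varrho=0$ at $x$ and $y$. By doubling, $\varrho$ is comparable to $R_x$ where $x$ is the nearer of the two points, and to $R_y$ elsewhere.

We first run a standard chaining argument. Let $\gamma:[0,\ell]\to\hat X$ be a shortest curve from $x$ to $y$, parametrized by arc length. Then $|s-t|/L\le d(\gamma(s),\gamma(t))\le|s-t|$.

Set $\kappa=1/(16\tau L)$ and $\delta_j=\frac\ell2(1-\kappa)^{|j|}$ for $j\in\mathbb Z$. Put $t_j=\delta_j$ for $j\le0$ and $t_j=\ell-\delta_j$ for $j\ge0$. Let $B_j$ be a ball of $X$ of radius $\kappa\delta_j$ whose centre is within $\kappa\delta_j$ of $\gamma(t_j)$. Then
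$$B_{j+1}\subset7B_j,\qquad \frac{\delta_j}{2L}\le\delta(z)\le2\delta_j\ \text{ on }7\tau B_j.$$
In particular, the balls $7\tau B_j$ have bounded overlap. For bounded locally Lipschitz $f$ on $X$, continuity at $x$ and $y$ and the Poincaré inequality give
$$|f(x)-f(y)|\le\sum_j|f_{B_j}-f_{B_{j+1}}|\le C\sum_j\int_{7\tau B_j}\varrho\operatorname{lip}f\,d\mu\le\int\operatorname{lip}f\,d\nu,$$
where $\nu=C\varrho\,\chi_{\{\delta\le Ld(x,y)\}}\,\mu$. By (5), $\nu(X)\le Cd(x,y)$.

Let $\alpha$ and $\beta$ be the unit masses at $x$ and $y$. The last display shows that $\operatorname{cut}(X)\ge1$. Theorem 2 gives a plan in $X$ from $x$ to $y$ with $|\pi|\ge1/2$ and $\bar\pi\le\nu$.

The curves longer than $4\nu(X)$ have mass at most $1/4$. Discard them and normalize. The result is a Semmes pencil $\sigma$, contained in a compact subset of $X$, with
$$\bar\sigma\le C\varrho\,\mu. \tag{6}$$
In particular, $X$ is quasiconvex.

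### Essential upper bounds

It suffices to prove (4) for an essential upper bound $(g_i)$ of $u$. The proofs of (a) and (c) then apply unchanged. The argument adapts [DEKS, Proposition 3.9].

We first remove the exceptional family $\Gamma$. Given $\varepsilon>0$, choose for each $k\geq1$ a sequence admissible for $\Gamma$ whose terms all have integral at most $\varepsilon2^{-k}$, and sum over $k$. This gives functions $\rho_i$ with $\int\rho_i\,d\mu\le\varepsilon$ and $\int_\gamma\rho_i\to\infty$ on $\Gamma$. Adding $\rho_i$ to $g_i$, we may assume that
$$\operatorname{ess\,osc}(u\circ\gamma)\le\liminf_i\int_\gamma g_i\quad\text{for every nonconstant curve }\gamma. \tag{7}$$
Here and below, "essential" refers to arc length. Passing to a subsequence, we may also assume that $\int_\Omega g_i\,d\mu$ converges to its lower limit, and that this limit is finite.

Let $x$ be a Lebesgue point of $u$ and let $0<r<\operatorname{diam}(X)/4$. Take a pencil from $x$ to a point at distance more than $2r$, and stop each curve when it first reaches distance $r$ from $x$. By (6), the resulting probability measure $\sigma_x$ satisfies $\bar\sigma_x\le CR_x\chi_{\bar B(x,r)}\mu$.

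For $s<r$, each of its curves has length at least $s/2$ in $\{s/2\le d(x,\cdot)\le s\}$. Therefore
$$\int\operatorname*{ess\,inf}_\eta|u-u(x)|\,d\sigma_x(\eta)\le\frac C{\mu(B(x,2s))}\int_{B(x,2s)}|u-u(x)|\,d\mu\longrightarrow0\quad(s\to0).$$
So $u(x)$ lies in the essential range of $u$ along $\sigma_x$-a.e. curve.

Let $\gamma$ be a curve whose endpoints are Lebesgue points. Attach curves of $\sigma_{\gamma_0}$ and $\sigma_{\gamma_1}$ at its ends, apply (7), and integrate over the attached curves. By Fatou's lemma,
$$|\Delta u(\gamma)|\le\liminf_i\Big(\int_\gamma g_i+CI_rg_i(\gamma_0)+CI_rg_i(\gamma_1)\Big),\qquad I_rg(x)=\int_{\bar B(x,r)}gR_x\,d\mu.$$

Now let $\pi$ be a bounded plan in $\Omega$ with constant $M$. For small $r$, the closed $r$-neighbourhood of its compact set lies in $\Omega$. Fatou's lemma and (5) give
$$\int|\Delta u|\,d\pi\le(\|\bar\pi\|_\infty+CMr)\lim_i\int_\Omega g_i\,d\mu.$$
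Letting $r\to0$ proves (4).

### No change of representative

Let $u,\tilde u$ be as in (b). The set $E=\{u\ne\tilde u\}$ is Borel and null. Along AM-a.e. curve, both functions are continuous and agree at a.e. arc-length parameter. So AM-a.e. curve misses $E$.

It suffices to show that $E$ has Sobolev 1-capacity zero in $\hat X$, since then $\operatorname{Mod}_1$-a.e. curve misses $E$. Suppose it does not. In complete doubling spaces with a 1-Poincaré inequality, this capacity is comparable to the BV-capacity, which is a Choquet capacity [HK]. Hence some compact $K\subset E$ has positive capacity.

Let $f\ge0$ be locally Lipschitz on $X$ with $\|f\|:=\int(f+\operatorname{lip}f)\,d\mu<\infty$. Consider its discrete convolutions, as in [DEKS, Proposition 3.3]. They are locally Lipschitz on $\hat X$, have $N^{1,1}$ norm at most $C\|f\|$ by the Poincaré inequality, and converge to $f$ uniformly on $K$. So $\min_Kf\le C_K\|f\|$.

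By the minimax theorem, there is one probability measure $\beta$ on $K$ with $\int f\,d\beta\le C_K\|f\|$ for all such $f$. Using a cutoff, we find a ball $B$ and a constant $C'$ such that
$$\int f\,d\beta\le C'\int_B(f+\operatorname{lip}f)\,d\mu$$
for all locally Lipschitz $f:X\to[0,1]$.

Take $\alpha=\nu=C'\mu|_B$. Then $\alpha\perp\beta$ and $\operatorname{cut}(X)\ge1$. Theorem 2 gives a nonzero plan with $\bar\pi\le C'\mu$ whose curves start outside $E$ and end in $E$. This is impossible, because these curves form an AM-null family. Theorem 1 is proved. ∎

## 6. Sharpness

### Proof of Theorem 3

We combine a transfinite construction with the observation from [HMM] that curves approaching a hyperplane tangentially form an AM-null family. Write points of $\mathbb R^3$ as $(z,t)\in\mathbb R^2\times\mathbb R$, and let $\mathfrak c=|\mathbb R|$.

A *shape* is a rectifiable graph $\{(h(t),t):a\le t\le b\}$, with $a<b$ and $h$ continuous, of one of two kinds:

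* $0\notin[a,b]$ and $h$ is affine;
* $a<0<b$, the graph is a countable union of segments and points, and $|h(t)-h(0)|/t\to\infty$ as $t\downarrow0$.

Each shape lies in countably many non-horizontal lines. For $v\in\mathbb R^2$, write $\gamma+v$ for the horizontal translate of a shape $\gamma$.

**Construction.** List as $(\gamma_\xi,E_\xi)_{\xi<\mathfrak c}$ all pairs consisting of a shape and a planar Borel set of positive area. List the compact subsets of $\mathbb R^3$ as $(C_\xi)_{\xi<\mathfrak c}$.

At stage $\xi$, choose $v\in E_\xi$ so that the arc $A_\xi=\gamma_\xi+v$ avoids all earlier arcs and all previously reserved points. Then, if $C_\xi\not\subset\bigcup_{\eta\le\xi}A_\eta$, reserve a point of $C_\xi$ outside this union.

The choice of $v$ is possible. The forbidden vectors lie in fewer than $\mathfrak c$ lines of $\mathbb R^2$. Pick a direction different from all of theirs. By Fubini's theorem, some line in that direction meets $E_\xi$ in $\mathfrak c$ points, and fewer than $\mathfrak c$ of them are forbidden.

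Put $X=\bigcup_\xi A_\xi$. For each shape $\gamma$,
$$\{v:\gamma+v\subset X\}\ \text{ meets every Borel set of positive area.} \tag{8}$$
By Fubini's theorem, $X$ meets every Borel set of positive volume. So $\mu(A\cap X)=\mathcal L^3(A)$, for Borel $A\subset\mathbb R^3$, defines an Ahlfors 3-regular Borel measure on $X$.

**Every continuum $C\subset X$ lies in one arc.** Since $C$ contains no reserved point, it is covered by fewer than $\mathfrak c$ arcs. We consider only these arcs.

For any line $l$, the set $C\cap l$ is covered by countably many arcs. Indeed, the arcs are disjoint, so only countably many contain a segment of $l$. Each of the others meets $l$ in a countable set. The rest of $C\cap l$ is thus a Borel set of cardinality less than $\mathfrak c$, and so is countable.

Remove from $C$ all relatively open sets that are covered by countably many arcs, and call the compact remainder $C'$. By the Lindelöf property, $C\setminus C'$ is covered by countably many arcs, and no nonempty relatively open subset of $C'$ is.

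Suppose $C'\neq\emptyset$. Then $C'$ is perfect and meets every line in a relatively nowhere dense set. So the collinear triples are nowhere dense in $(C')^3$. Mycielski's theorem [Ke, Theorem 19.1] gives a Cantor set in $C'$ with no three distinct points collinear. Fewer than $\mathfrak c$ lines cannot cover this set, a contradiction.

Hence $C$ is covered by countably many disjoint compact arcs. By Sierpiński's theorem on continua, it lies in one of them. In particular, $X$ is not path connected and has no pencils.

**The 1-Poincaré inequality holds.** Let $g$ be an upper gradient of $u$ on $X$. Extend $g$, and a Borel representative of $u$, to Borel functions on $\mathbb R^3$. For a.e. height, this representative agrees with $u$ outside a null subset of the corresponding horizontal plane. So by (8), for a.e. $a<b$ and every shape over $[a,b]$, the upper gradient inequality holds on a.e. horizontal translate.

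Let $B$ be a Euclidean ball with $g\in L^1(2B)$, and put $G(t)=\int(g\chi_{2B})(z,t)\,dz$. Choose a step function $k\ge1$ on $(0,1]$ with $k(t)\to\infty$ as $t\downarrow0$ and $\int_0^1(1+G)k\,dt<\infty$.

Let $\sigma$ be a segment between good heights $a<0<b$. For small $\delta>0$, displace its part over $[0,\delta]$ in the first coordinate by $\min\{\int_0^tk,\ \delta-t\}$. The result is a shape, and it tends uniformly to $\sigma$ as $\delta\to0$. If $D$ is a Borel set of vectors $v$ with $\sigma+v\subset B$, then for small $\delta$,
$$\int_D|\Delta u(\sigma+v)|\,dv\le\int_D\int_{\sigma+v}g\,ds\,dv+C_\sigma\int_0^\delta Gk\,dt.$$
Let $\delta\to0$. Together with the shapes of the first kind, this shows that $|u(x)-u(y)|\le\int_{[x,y]}g$ for a.e. $x,y\in B$. The usual Euclidean integration over $x$ and $y$ gives the 1-Poincaré inequality.

**The AM statements fail.** Let $u=\chi_{\{t>0\}}$. A curve in $X$ on which $u$ is not constant lies in an arc of the second kind, and covers the part of that arc over some interval $[0,\delta]$.

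Take a positive continuous $w\in L^1(\mathbb R^2)$ and put $\rho_i=i\,w(z)\chi_{\{0<t<1/i\}}$. Then $\int\rho_i\,d\mu$ is independent of $i$, while on every such curve
$$\int_\gamma\rho_i\ge c_\gamma\,i\,|h(1/i)-h(0)|\to\infty,$$
with $c_\gamma>0$. These curves are therefore AM-null, and $0$ is a weak AM-upper gradient of $u$. So the AM-Poincaré inequality fails.

On a ball of $X$ centred in $\{t=0\}$ we have $\|D_{AM}u\|=0$. The 1-Poincaré inequality on a smaller concentric ball shows that $\|Du\|>0$ there, and that no representative of $u$ has 1-weak upper gradient $0$. So (a) and (b) fail. ∎

### A Radon example for Question 2 of [APS]

The paper [APS] requires measures and test plans to be Radon. Let $H\subset\mathbb R$ be a Bernstein set, so that neither $H$ nor its complement contains an uncountable compact set. Put $T=\{1/k:k\ge1\}$ and $X=\mathbb R^2\setminus(H\times T)$. Lebesgue measure is Radon on $X$.

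Every compact subset of $X$ meets $\mathbb R\times T$ in a countable set. The nonconstant curves through a given point of the plane have 1-modulus zero. So for every Radon test plan, a.e. nonconstant curve avoids $\mathbb R\times T$.

Let $\eta$ be a smooth compactly supported function equal to $1$ near the origin. Put $u=\eta$ on the strips $\{\frac1{2k+1}<y<\frac1{2k}\}$, $k\ge1$, and $u=0$ elsewhere. Then $\|D_{tp}u\|\le\int|\nabla\eta|<\infty$.

On the other hand, let $f$ be locally Lipschitz on $X$ with upper gradient $g$, and let $y_0<\dots<y_n$ lie outside $T$. The inequality
$$\sum_j|f(x,y_{j+1})-f(x,y_j)|\le\int g(x,y)\,dy$$
holds for all $x\notin H$. Both sides are measurable and $H$ has inner measure zero, so it holds for a.e. $x$. Apply it to a sequence converging to $u$, with generic heights $y_j$ in $n+1$ consecutive strips and gaps near the origin. Since $n$ is arbitrary, $\|Du\|=\infty$.

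### The change of representative in (b) can be necessary

This happens even in a compact space. For each finite sequence $s$ of positive integers, take a segment $I_s$ of length $\ell_s=3^{-\sum s_i}$. Then $\sum_s\ell_s=2$. Attach the initial point of $I_{sj}$ to the point of $I_s$ at distance $2^{-j}\ell_s$ from the initial point of $I_s$.

Let $X$ be the completion of this metric tree, and let $E$ be the set of added points. Put $\mu=\sum_s\ell_s\mathcal H^1|_{I_s}$.

A nonconstant curve meeting $E$ traverses an initial piece of $I_s$ for arbitrarily long sequences $s$. Fix $n$. Let $\rho_i$ equal $i$ on the points of $I_s$ within $1/i$ of its initial point, for all $s$ with $|s|\ge n$, and $0$ elsewhere. The sequence $(\rho_i)$ is admissible for these curves, and $\int\rho_i\,d\mu\le\sum_{|s|\ge n}\ell_s$. Letting $n\to\infty$ shows that $\chi_E$ has weak AM-upper gradient $0$.

However, any Borel $g\ge0$ in $L^1(\mu)$ is integrable on each segment. Choosing $j_1,j_2,\dots$ successively large gives a curve from the root to $E$ with $\int_\gamma g<1$. So $\chi_E$ has no integrable upper gradient, and as a pointwise defined function it belongs to $N^{1,1}_{AM}(X)\setminus N^{1,1}(X)$.
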